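\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Az}{\mathbb{A}}
\newcommand{\Kz}{\mathbb{K}}
\newcommand{\Lz}{\mathbb{L}}
\newcommand{\Qz}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Gab}{G^{\ab}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}

\begin{document}

\title[Dirichlet $L$-series determine a global field]{A short proof that Dirichlet $L$-series determine a global field}
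\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the theorem of Cornelissen, de Smit, Li, Marcolli and Smit that a global field is determined by its group of Dirichlet characters together with their $L$-series. It includes an elementary proof of the additivity lemma of Uchida on which the function field case depends.
\end{abstract}

\maketitle

\section{Introduction}

Non-isomorphic global fields can share their zeta function, as Ga{\ss}mann showed \cite{Gassmann}, and they can have isomorphic abelianized Galois groups \cite{Onabe}. Cornelissen, de Smit, Li, Marcolli and Smit \cite{CdSLMS}, following \cite{CM} and \cite{Cor}, proved that a common refinement of these two invariants is complete: if an isomorphism between the abelianized Galois groups of $\Kz$ and $\Lz$ matches the $L$-series of all characters, then $\Kz\cong\Lz$. In this paper, we give a simpler proof of their main theorem, for all global fields and with all four of its equivalent conditions (Theorem~\ref{THM}).

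For function fields, the original proof matches up the primes by induction on the norm, using auxiliary characters from the Grunwald--Wang theorem. It then obtains an isomorphism $\Kz^*\cong\Lz^*$ of kernels of reciprocity maps, and quotes Uchida \cite[Lemmas 8--11]{U} for the fact that this map is additive. We keep the middle step and replace the other two. Orthogonality of characters, applied to $\log L$, locates the local multiplicative groups inside the Galois group all at once. Additivity then follows from an observation in characteristic $p$: the functions $t+z^p$ all have the same differential $dt$, so it is easy to keep their zeros simple, and yet they take every value in a given residue field.

For number fields, the original proof realizes a wreath product as a Galois group over $\Qz$, and shows that a certain representation of it has only one monomial structure. We use only the $(-1)$-eigenline of a single Frobenius element. Its stabilizer cuts out both $\Kz$ and $\Lz$.

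Several ingredients have earlier sources. The passage to kernels of reciprocity maps is due to Uchida, and is also the route of \cite{Cor} and \cite{CdSLMS}. Proving additivity by comparing the divisors and values of test functions, and then reducing modulo primes, is likewise the established strategy; see \cite{U}, \cite{Cor} and Sa\"{\i}di--Tamagawa \cite[\S4]{ST}. Our contribution there is the choice of test functions. Fourier inversion of Euler factors was recently used for number fields by Zheng \cite{Zheng}. The totally split prime, the induced representation and an element acting as $\mathrm{diag}(\zeta,1,\dots,1)$ all occur in de Smit's argument \cite[\S\S9--10]{CdSLMS}. That quadratic characters suffice for number fields is known from work of Dalla Torre (see Smit \cite{Smit}) and Pintonello \cite{Pin}, and Solomatin \cite{Sol} has recently combined Pintonello's character with Clifford theory to avoid wreath products. Section~\ref{section:NF} is a shortcut through this circle of ideas.

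We fix notation in Section~\ref{section:prelim} and state the theorem in Section~\ref{section:main}. The next two sections prove the equivalence of its first three conditions. We then reconstruct function fields and number fields, and end by comparing the available proofs.

\section{Preliminaries}\label{section:prelim}

Let $\Kz$ be a global field, $\cP_\Kz$ its set of primes (non-archimedean places), and $I_\Kz$ the free commutative monoid on $\cP_\Kz$. A prime $\mfp$ has a normalized valuation $v_\mfp$, a completion $\Kz_\mfp$ with valuation ring $\cO_\mfp$, and a residue field of cardinality $N(\mfp)$. We write $\pi_\mfp$ for a uniformizer, and extend the norm $N$ multiplicatively to $I_\Kz$. By Hensel's lemma,
\begin{equation}\label{units}
\cO_\mfp^*=\mu_{N(\mfp)-1}\times(1+\mfp\cO_\mfp),
\end{equation}
where the first factor is cyclic of order $N(\mfp)-1$, and the second is an infinite pro-$p$ group for $p$ the residue characteristic.

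Let $\Az^*_{\Kz,f}$ be the group of finite ideles, which for a function field is the whole idele group. We view $\Kz_\mfp^*$ as the group of ideles with component $1$ away from $\mfp$. A \emph{split} is a monoid homomorphism $s_\Kz\colon I_\Kz\to\Az^*_{\Kz,f}$ that sends each prime $\mfp$ to a uniformizer in $\Kz_\mfp^*$; its values are thus integral ideles.

Write $\Gab_\Kz=\Gal(\Kz^\ab/\Kz)$, and let $\rec_\Kz\colon\Az^*_{\Kz,f}\to\Gab_\Kz$ be the Artin reciprocity map. We use three textbook facts from class field theory, all of which are also used in \cite{CdSLMS}.
\begin{enumerate}
\item[(R1)] The homomorphism $\rec_\Kz$ is continuous. In the Galois group of a finite abelian extension, the image of $\cO_\mfp^*$ is the inertia group at $\mfp$. If that group is trivial, the image of $\pi_\mfp$ is $\Frob_\mfp$.
\item[(R2)] If $\Kz$ is a function field, the kernel of $\rec_\Kz$ is the diagonally embedded group $\Kz^*$.
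\item[(R3)] The map $\rec_\Kz$ is injective on the group $\bigoplus_\mfp\Kz_\mfp^*$ of ideles with almost all components $1$.
\end{enumerate}
For (R1) and (R2), see \cite[Ch.~VII--VIII]{AT}. For function fields, (R3) is immediate from (R2), because a principal idele with one component equal to $1$ is trivial. For number fields, it follows from the weak form of the Grunwald--Wang theorem: characters of finite order of finitely many $\Kz_\mfp^*$ are the local components of some global character of finite order \cite[Ch.~X, Thm.~5]{AT}.

A \emph{character} of $\Kz$ is a continuous homomorphism $\chi\colon\Gab_\Kz\to\mathbb{C}^*$. Put $\chi(\mfp)=\chi(\rec_\Kz(\pi_\mfp))$ if $\chi$ is trivial on $\rec_\Kz(\cO_\mfp^*)$, and $\chi(\mfp)=0$ otherwise. The \emph{$L$-series} of $\chi$ is
\[
L(\chi)=\prod_{\mfp\in\cP_\Kz}\bigl(1-\chi(\mfp)N(\mfp)^{-s}\bigr)^{-1}.
\]
A convergent Dirichlet series determines its coefficients, so we may treat an equality of $L$-series as one of formal Dirichlet series.

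\section{The main theorem}\label{section:main}

\begin{theorem}[{\cite[Theorem 3.1]{CdSLMS}}]\label{THM}
For global fields $\Kz$ and $\Lz$, each of the following conditions implies the others.
\begin{enumerate}
\item[(i)] There are a monoid isomorphism $\varphi\colon I_\Kz\to I_\Lz$, a topological group isomorphism $\psi\colon\Gab_\Kz\to\Gab_\Lz$ and splits $s_\Kz$, $s_\Lz$ such that, for all $\mfp\in\cP_\Kz$ and $\mfm\in I_\Kz$,
\begin{align}
\psi(\rec_\Kz(\cO_\mfp^*))&=\rec_\Lz(\cO^*_{\varphi(\mfp)}),\label{inertia}\\
\psi(\rec_\Kz(s_\Kz(\mfm)))&=\rec_\Lz(s_\Lz(\varphi(\mfm))).\label{splits}
\end{align}
\item[(ii)] There are a norm-preserving monoid isomorphism $\varphi\colon I_\Kz\to I_\Lz$ and a topological group isomorphism $\psi\colon\Gab_\Kz\to\Gab_\Lz$ with the following property. For every open subgroup $H$ of $\Gab_\Kz$, the map $\varphi$ takes the primes of $\Kz$ unramified in $(\Kz^\ab)^H$ bijectively to the primes of $\Lz$ unramified in $(\Lz^\ab)^{\psi(H)}$, and for these primes $\psi(\Frob_\mfp)=\Frob_{\varphi(\mfp)}$ in $\Gab_\Lz/\psi(H)$.
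\item[(iii)] There is a topological group isomorphism $\psi\colon\Gab_\Kz\to\Gab_\Lz$ such that $L(\chi)=L(\chi\circ\psi^{-1})$ for every character $\chi$ of $\Kz$.
\item[(iv)] There is a field isomorphism $\Kz\cong\Lz$.
\end{enumerate}
\end{theorem}

In the terminology of \cite{CdSLMS}, (i) is a \emph{reciprocity isomorphism} and (iii) is an \emph{$L$-isomorphism}. Condition (iv) implies (i) by transport of structure. We prove (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) in Proposition~\ref{easy} and (iii) $\Rightarrow$ (i) in Proposition~\ref{local}.

Under (iii), the trivial character gives $\zeta_\Kz=\zeta_\Lz$. All norms in a function field are powers of one prime number, whereas a number field of degree $d$ has ideals of norm $2^d$ and $3^d$. Hence $\Kz$ and $\Lz$ are both function fields or both number fields, and (iv) follows from Proposition~\ref{FF} or Proposition~\ref{NF}, respectively.

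\section{From reciprocity isomorphism to $L$-isomorphism}

These implications are routine, and we argue essentially as in \cite[\S\S4--5]{CdSLMS}.

\begin{proposition}\label{easy}
In Theorem~\ref{THM}, \textup{(i)} implies \textup{(ii)}, and \textup{(ii)} implies \textup{(iii)}.
\end{proposition}

\begin{proof}
Assume (i). The map $\varphi$ is a bijection on primes, since these are the irreducible elements of the two monoids. By \eqref{inertia}, (R3) and compactness, $\cO_\mfp^*\cong\cO_{\varphi(\mfp)}^*$ as profinite groups. By \eqref{units}, $N(\mfp)-1$ is the index of the only infinite Sylow subgroup of $\cO_\mfp^*$. Hence $\varphi$ preserves norms. In view of (R1), equation \eqref{inertia} matches the unramified primes and \eqref{splits} matches their Frobenius elements. This is (ii).

Assume (ii). Taking $H=\ker\chi$ gives $\chi(\mfp)=(\chi\circ\psi^{-1})(\varphi(\mfp))$ for every $\mfp$, so the Euler products in (iii) agree factor by factor.
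\end{proof}

\section{From $L$-isomorphism to reciprocity isomorphism}\label{section:local}

For an integer $n\geq2$, consider the subset
\[
Y_n(\Kz)=\bigcup_{N(\mfp)^k=n}\rec_\Kz(\pi_\mfp^k\cO_\mfp^*)
\]
of $\Gab_\Kz$. The union is over the finitely many pairs $(\mfp,k)$ with $k\geq1$ and $N(\mfp)^k=n$, so $Y_n(\Kz)$ is compact. The idea is that this set is the support of the Fourier transform of the $n$-th coefficient of $\log L$.

\begin{lemma}\label{support}
If $\psi$ is as in \textup{\ref{THM}(iii)}, then $\psi(Y_n(\Kz))=Y_n(\Lz)$ for all $n\geq2$.
\end{lemma}

\begin{proof}
The coefficient of $n^{-s}$ in $\log L(\chi)$ is $b_n(\chi)=\sum_{N(\mfp)^k=n}\chi(\mfp)^k/k$. Let $g\in\Gab_\Kz$, let $H$ be an open subgroup, and put $H_\mfp=H\cdot\rec_\Kz(\cO_\mfp^*)$. By the definition of $\chi(\mfp)$,
\[
c_n(g,H):=\sum_{\chi|_H=1}\chi(g)^{-1}b_n(\chi)
=\sum_{N(\mfp)^k=n}\frac1k\sum_{\chi|_{H_\mfp}=1}\chi\bigl(g^{-1}\rec_\Kz(\pi_\mfp^k)\bigr).
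\]
By orthogonality, the inner sum equals $[\Gab_\Kz:H_\mfp]$ if $gH$ meets $\rec_\Kz(\pi_\mfp^k\cO_\mfp^*)$, and $0$ otherwise. No term is negative, so $c_n(g,H)\neq0$ exactly when $gH$ meets $Y_n(\Kz)$. Since $Y_n(\Kz)$ is closed,
\[
Y_n(\Kz)=\{g: c_n(g,H)\neq0\text{ for every open subgroup }H\}.
\]
The same description holds for $\Lz$, and (iii) gives $c_n(g,H)=c_n(\psi(g),\psi(H))$.
\end{proof}

\begin{proposition}\label{local}
Let $\psi$ be as in \textup{\ref{THM}(iii)}. There are a norm-preserving bijection $\varphi\colon\cP_\Kz\to\cP_\Lz$ and valuation-preserving group isomorphisms $\Psi_\mfp\colon\Kz_\mfp^*\to\Lz_{\varphi(\mfp)}^*$ such that
\[
\rec_\Lz\circ\Psi_\mfp=\psi\circ\rec_\Kz\quad\text{on }\Kz_\mfp^*.
\]
In particular, \textup{\ref{THM}(i)} holds with the same $\psi$.
\end{proposition}

\begin{proof}
Use (R3) to regard $\bigoplus_\mfp\Kz_\mfp^*$ as a subgroup of $\Gab_\Kz$, and likewise for $\Lz$. Then $Y(\Kz):=\bigcup_{n\geq2}Y_n(\Kz)$ is the disjoint union of the sets
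\[
M_\mfp=\{x\in\Kz_\mfp^*:v_\mfp(x)>0\}.
\]
Two elements $x,y\in Y(\Kz)$ lie in the same $M_\mfp$ if and only if $xy\in Y(\Kz)$: if they lie in different ones, the idele $xy$ has two non-trivial components. Now $\psi$ is a group isomorphism, and $\psi(Y(\Kz))=Y(\Lz)$ by Lemma~\ref{support}. Therefore $\psi(M_\mfp)=M_{\varphi(\mfp)}$ for a bijection $\varphi\colon\cP_\Kz\to\cP_\Lz$.

An element $x\in M_\mfp$ lies in $Y_n(\Kz)$ precisely for $n=N(\mfp)^{v_\mfp(x)}$, so the lemma also gives
\[
N(\mfp)^{v_\mfp(x)}=N(\varphi(\mfp))^{v_{\varphi(\mfp)}(\psi(x))}.
\]
Taking the minimum over $x\in M_\mfp$ yields $N(\mfp)=N(\varphi(\mfp))$, and hence $v_\mfp(x)=v_{\varphi(\mfp)}(\psi(x))$. As $M_\mfp$ generates the group $\Kz_\mfp^*$, the restriction of $\psi$ to $\Kz_\mfp^*$ is the required $\Psi_\mfp$. To obtain (i), extend $\varphi$ multiplicatively, take any split $s_\Kz$, and put $s_\Lz(\varphi(\mfp))=\Psi_\mfp(s_\Kz(\mfp))$.
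\end{proof}

\section{Reconstruction of global function fields}\label{section:FF}

We first prove the additivity lemma. We need only weak approximation and the following basic facts \cite[Ch.~1 and 4]{Sti}. A non-constant function has a pole, so a function with a zero and no pole is $0$. There is a function $t$ with $dt\neq0$, and then $dt$ has finitely many zeros. A multiple zero of a function $f$ is a zero of $df$.

\begin{lemma}[Uchida]\label{additive}
Let $\Kz$ and $\Lz$ be global function fields. Suppose we are given a group isomorphism $\Kz^*\to\Lz^*$, $x\mapsto x'$, and a bijection $\cP_\Kz\to\cP_\Lz$, $\mfp\mapsto\mfp'$, such that for all $x$ and $\mfp$,
\begin{enumerate}
\item[\textup{(a)}] $v_{\mfp'}(x')=v_\mfp(x)$;
\item[\textup{(b)}] if $x\equiv1\bmod\mfp$, then $x'\equiv1\bmod\mfp'$.
\end{enumerate}
Then, with $0'=0$, the map $x\mapsto x'$ is an isomorphism of fields.
\end{lemma}

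\begin{proof}
For $x,y\in\Kz$ integral at $\mfp$, we have
\begin{equation}\label{cong}
x\equiv y\bmod\mfp\quad\Longrightarrow\quad x'\equiv y'\bmod\mfp'.
\end{equation}
Indeed, use (a) if both vanish at $\mfp$, and apply (b) to $x/y$ otherwise. It suffices to prove
\begin{equation}\label{shift}
(x-1)'=x'-1
\end{equation}
for all $x\in\Kz$, since then $(x-w)'=w'\cdot(x/w-1)'=x'-w'$ for all $w\neq0$.

\emph{Step 1: \eqref{shift} holds for every non-constant $y$ such that $y-1$ has only simple zeros.} Put
\[
c=\frac{y'-1}{(y-1)'}=\frac{1-1/y'}{(1-1/y)'}\in\Lz.
\]
If $\mfp$ is a pole of $y$, the second expression shows that $c\equiv1\bmod\mfp'$. At any other prime $\mfp$, the function $y'-1$ is integral at $\mfp'$, and $(y-1)'$ has valuation $v_\mfp(y-1)\in\{0,1\}$ there. When this valuation is $1$, the function $y'-1$ vanishes at $\mfp'$ by (b). Thus $c-1$ has no pole. It has a zero because $y$ has a pole, so $c=1$.

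\emph{Step 2: \eqref{shift} holds for every $x\in\Kz$.} Let $p$ be the characteristic of $\Kz$. Fix $t\in\Kz$ with $dt\neq0$, and let $S$ be the finite set of poles of $t$ and zeros of $dt$. Let $\mfp\notin S$ be a prime at which $x$ is integral. Its residue field is perfect, so weak approximation provides $z\in\Kz$ with
\[
z^p\equiv x-t\bmod\mfp,\qquad v_\mfq(z)<\min(0,v_\mfq(t))\quad\text{for all }\mfq\in S.
\]
The function $y=t+z^p$ is congruent to $x$ modulo $\mfp$, has a pole at every prime of $S$, and is non-constant since $dy=dt$. A multiple zero of $y-1$ would be a zero of $d(y-1)=dt$, hence lie in $S$, and hence be a pole of $y$. So there is none, and Step 1 applies to $y$. Together with \eqref{cong}, it gives
\[
(x-1)'\equiv(y-1)'=y'-1\equiv x'-1\pmod{\mfp'}.
\]
This holds for infinitely many $\mfp'$, which proves \eqref{shift}.
\end{proof}

\begin{proposition}\label{FF}
Two global function fields that satisfy \textup{\ref{THM}(iii)} are isomorphic.
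\end{proposition}

\begin{proof}
The maps $\Psi_\mfp$ of Proposition~\ref{local} preserve valuations, so together they define a group isomorphism $\Psi\colon\Az^*_{\Kz,f}\to\Az^*_{\Lz,f}$. We claim that
\[
\rec_\Lz(\Psi(x))=\psi(\rec_\Kz(x))
\]
for every idele $x$. For a finite set $T$ of primes, let $x_T$ be obtained from $x$ by replacing the components outside $T$ by $1$. The claim holds for $x_T$ by Proposition~\ref{local}. As $T$ grows, $x_T$ tends to $x$, and $\Psi(x_T)=\Psi(x)_{\varphi(T)}$ tends to $\Psi(x)$. The claim now follows from the continuity of $\rec_\Kz$, $\rec_\Lz$ and $\psi$.

Passing to kernels, (R2) gives $\Psi(\Kz^*)=\Lz^*$. This isomorphism satisfies (a) of Lemma~\ref{additive}, with $\mfp'=\varphi(\mfp)$. It also satisfies (b), because $1+\mfp\cO_\mfp$ is the group of $(N(\mfp)-1)$-th powers in $\cO_\mfp^*$ by \eqref{units}, and $\varphi$ preserves norms. By that lemma, $\Kz\cong\Lz$.
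\end{proof}

\section{Reconstruction of number fields}\label{section:NF}

We take number fields inside $\Qbar$, and put $G=\Gal(\Qbar/\Qz)$. For a character $\chi$ of $\Kz$, let $V(\chi)$ be the representation of $G$ induced from $\chi$, viewed as a character of $\Gal(\Qbar/\Kz)$. By the definition of induction, it is a direct sum of lines
\[
V(\chi)=\bigoplus_{\sigma\colon\Kz\to\Qbar}V_\sigma,\qquad gV_\sigma=V_{g\sigma},
\]
indexed by the embeddings of $\Kz$. The stabilizer of $V_\sigma$ is $\Gal(\Qbar/\sigma\Kz)$. An element $g$ of this stabilizer acts on $V_\sigma$ by $\chi(\tilde\sigma^{-1}g\tilde\sigma)$, where $\tilde\sigma\in G$ extends $\sigma$.

Let $\ell$ be a prime number unramified in $(\Kz^\ab)^{\ker\chi}$, and let $F\in G$ be a Frobenius element at a prime $\mfP$ of $\Qbar$ above $\ell$. The embeddings $\sigma$ fixed by $F$ correspond bijectively, via $\sigma\mapsto\sigma^{-1}(\mfP)$, to the primes of $\Kz$ of norm $\ell$. For such $\sigma$, the element $\tilde\sigma^{-1}F\tilde\sigma$ is a Frobenius element above $\sigma^{-1}(\mfP)$. Thus
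\begin{equation}\label{eigen}
\text{if $F\sigma=\sigma$, then $F$ acts on $V_\sigma$ by $\chi(\sigma^{-1}(\mfP))$.}
\end{equation}
This yields the following classical fact.

\begin{lemma}\label{traces}
If characters $\chi$ and $\chi'$ of two number fields satisfy $L(\chi)=L(\chi')$, then $V(\chi)\cong V(\chi')$.
\end{lemma}

\begin{proof}
By \eqref{eigen}, for almost all $\ell$ the trace of $F$ on $V(\chi)$ is $\sum_{N(\mfp)=\ell}\chi(\mfp)$, the coefficient of $\ell^{-s}$ in $L(\chi)$. The same holds for $\chi'$. Both representations factor through a finite quotient of $G$, on which their traces agree by Chebotarev's theorem. Hence they are isomorphic.
\end{proof}

\begin{proposition}\label{NF}
Two number fields that satisfy \textup{\ref{THM}(iii)} are isomorphic.
\end{proposition}

\begin{proof}
Choose an odd prime $\ell$ that splits totally in both $\Kz$ and $\Lz$. By the Chinese remainder theorem, there is an integer $a$ of $\Kz$ that is a non-square modulo one prime above $\ell$ and is $1$ modulo the others. Let $\chi$ be the quadratic character of $\Kz(\sqrt a)/\Kz$, and let $\chi'=\chi\circ\psi^{-1}$. By Lemma~\ref{traces}, we may identify $V(\chi)$ with $V(\chi')$. This representation then has two decompositions into lines,
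\[
\bigoplus_{\sigma\colon\Kz\to\Qbar}V_\sigma=\bigoplus_{\tau\colon\Lz\to\Qbar}V'_\tau.
\]
A Frobenius element $F$ above $\ell$ fixes every $\sigma$ and every $\tau$, so all these lines are eigenlines of $F$. By \eqref{eigen}, its eigenvalues are $-1,1,\dots,1$. The $(-1)$-eigenspace is therefore a line that occurs in both decompositions, say $V_\sigma=V'_\tau$. Comparing stabilizers gives $\Gal(\Qbar/\sigma\Kz)=\Gal(\Qbar/\tau\Lz)$, that is, $\sigma\Kz=\tau\Lz$.
\end{proof}

Theorem~\ref{THM} is now proved.

\begin{remark}
The same argument recovers de Smit's refinement \cite[Theorem 10.1]{CdSLMS}: for each $k\geq3$, the $L$-series of one character of order $k$ distinguishes $\Kz$ from all non-isomorphic number fields. Take an odd prime $\ell$ that splits totally in $\Kz$. The Grunwald--Wang theorem gives a character $\chi$ of order $k$ with value $\zeta=e^{2\pi i/k}$ at one prime above $\ell$ and $1$ at the others. Then $F$ has eigenvalues $\zeta,1,\dots,1$ on $V(\chi)$. Suppose that $L(\chi)=L(\chi')$ for a character $\chi'$ of any number field $\Lz$. An $F$-orbit of $d\geq2$ lines $V'_\tau$ would contribute $d$ distinct eigenvalues with sum zero, which is impossible since $1+\zeta\neq0$. So $F$ fixes every $V'_\tau$, and we conclude as before, using the $\zeta$-eigenline.
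\end{remark}

\section{Comparison with other methods of proof}

The main saving is for function fields. The proofs in \cite{Cor} and \cite{CdSLMS} both end by quoting Uchida's lemmas, and the later results of \cite{Pin}, \cite{Smit}, \cite{Sol} and \cite{Zheng} mentioned in the introduction concern number fields. In the usual proofs of additivity, the test functions are supplied by the Riemann--Roch theorem (compare \cite[\S4]{ST}). The functions $t+z^p$ need only weak approximation, and they reach every residue class at almost every prime directly. As a result, the whole function field case, additivity included, rests on (R1), (R2) and the first properties of valuations and differentials.

The matching of primes in \cite[\S6]{CdSLMS} and \cite[\S5]{Smit} constructs a character that singles out each prime, and follows it through $\psi$. In \cite{Zheng}, Fourier inversion is combined with stripping off Euler factors. In Section~\ref{section:local}, positivity lets us keep only supports, and the test ``$xy\in Y(\Kz)$'' separates the primes. This needs no induction on the norm and no separate treatment of ramified primes.

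For number fields the saving is smaller, since \cite{Sol} already avoids wreath products. Choosing $\ell$ split in both fields and following one eigenline also removes the need for Clifford theory, for irreducibility of the induced representation, and for a prior comparison of degrees or normal closures. On the other hand, \cite{Smit} and \cite{Zheng} prove more than Theorem~\ref{THM} for number fields: they show that a given $L$-isomorphism is induced by a field isomorphism, which we do not address. Like \cite{CdSLMS}, we treat the two kinds of global fields by different methods in the last step.

\begin{thebibliography}{99}

\bibitem{AT} E.~Artin and J.~Tate, \emph{Class field theory}, AMS Chelsea Publishing, Providence, RI, 2008.

\bibitem{Cor} G.~Cornelissen, \emph{Curves, dynamical systems and weighted point counting}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013); arXiv:1209.5782.

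\bibitem{CM} G.~Cornelissen and M.~Marcolli, \emph{Quantum statistical mechanics, $L$-series and anabelian geometry}, arXiv:1009.0736 (2010).

\bibitem{CdSLMS} G.~Cornelissen, B.~de Smit, X.~Li, M.~Marcolli and H.~Smit, \emph{Reconstructing global fields from Dirichlet $L$-series}, arXiv:1706.04515 (2017); published as \emph{Characterization of global fields by Dirichlet $L$-series}, Res. Number Theory \textbf{5} (2019), article 7. We use the numbering of the 2017 preprint.

\bibitem{Gassmann} F.~Ga{\ss}mann, \emph{Bemerkungen zur vorstehenden Arbeit von Hurwitz}, Math. Z. \textbf{25} (1926), 665--675.

\bibitem{Onabe} M.~Onabe, \emph{On the isomorphisms of the Galois groups of the maximal abelian extensions of imaginary quadratic fields}, Natur. Sci. Rep. Ochanomizu Univ. \textbf{27} (1976), 155--161.

\bibitem{Pin} M.~Pintonello, \emph{Characterizing number fields with quadratic $L$-functions}, ALGANT master's thesis, Padova and Leiden, 2018.

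\bibitem{ST} M.~Sa\"{\i}di and A.~Tamagawa, \emph{A prime-to-$p$ version of the Grothendieck anabelian conjecture for hyperbolic curves over finite fields of characteristic $p>0$}, arXiv:0801.1452 (2008).

\bibitem{Smit} H.~Smit, \emph{$L$-series and isomorphisms of number fields}, arXiv:1901.06198 (2019).

\bibitem{Sol} P.~Solomatin, \emph{A note on representations of finite groups with a view towards the Neukirch--Uchida theorem}, arXiv:2611.39872 (2026).

\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem{U} K.~Uchida, \emph{Isomorphisms of Galois groups of algebraic function fields}, Ann. of Math. (2) \textbf{106} (1977), 589--598.

\bibitem{Zheng} Z.~Zheng, \emph{Mono-reconstruction of number fields via $L$-series}, arXiv:2612.20957 (2026).

\end{thebibliography}

\end{document}
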